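\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BE}{\mathbb{E}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BK}{\mathbb{K}}
\newcommand{\p}{\mathbb{P}}\newcommand{\CO}{\mathcal{O}}\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CI}{\mathcal{I}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\K}{\mathsf{K}}\newcommand{\PP}{\mathsf{P}}\newcommand{\G}{\mathbf{G}}
\newcommand{\red}{\mathrm{red}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\vd}{\mathsf{vd}}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
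\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\td}{td}

\title{Quot schemes of K3 surfaces and Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the reduced virtual $\chi_y$-genus of the Quot scheme of one-dimensional quotients of a torsion-free sheaf on a K3 surface, for every such sheaf and every effective curve class. It is a Fourier coefficient of an explicit expression in the Jacobi theta function and depends only on three Mukai pairings. For the trivial bundle this extends the Kawai--Yoshioka formula from rank one to all ranks.

As an application, the reduced descendent series of the trivial bundle are rational functions, both in cohomology and in $K$-theory.
\end{abstract}

\section{Introduction}

\subsection{Overview}
The Quot schemes of torsion quotients of $\CO_S^{\oplus N}$ on a surface $S$ carry virtual classes. Oprea and Pandharipande \cite{OP} began the computation of their virtual Euler characteristics and conjectured that the generating series are rational. The conjecture was extended to descendents in \cite{JOP} and to $K$-theory in \cite{AJLOP}.

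On a K3 surface these virtual classes vanish, and the invariants of interest are the reduced ones. For $N=1$ they are given by the Kawai--Yoshioka formula \cite{OP,Lim}. To our knowledge, both their evaluation and their rationality have remained open for $N\geq 2$. We settle both problems. The evaluation holds more generally with $\CO_S^{\oplus N}$ replaced by any torsion-free sheaf. It needs no stability of the sheaf, and no primitivity or positivity of the effective curve class.

\subsection{Quot schemes}
Let $S$ be a projective K3 surface. We write $v(E)=\ch(E)\sqrt{\td_S}$ for the Mukai vector and normalize the Mukai pairing by $\chi(E,F)=-(v(E),v(F))$. Fix a non-zero torsion-free sheaf $E$, a non-zero effective class $\beta$ and an integer $n$. Set
\[ a=v(E),\qquad v=(0,\beta,n),\qquad \beta^2=2h-2. \]
Let $\Quot(E,v)$ be the scheme of quotients $E\to Q$ with $v(Q)=v$, and let $\mathcal K$ and $\CQ$ be the universal kernel and quotient. The reduced obstruction theory, recalled in Section~\ref{sec:reduced}, has virtual tangent class and dimension
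\[ T^{\red}=\RHom_\pi(\mathcal K,\CQ)+\CO,\qquad \vd=v^2-(a,v)+1. \]
Let $\CX$ be the multiplicative class of the power series $xf(x)$, where
\[ f(x)=y^{-1/2}\,\frac{1-ye^{-x}}{1-e^{-x}}. \]
The normalized reduced $\chi_y$-genus is
\[ \overline{\chi}_y^{\,\red}(\Quot(E,v))=\int_{[\Quot(E,v)]^{\red}}\CX(T^{\red}). \]
By \cite{FG} it equals $y^{-\vd/2}$ times the virtual $\chi_{-y}$-genus. Its value at $y=1$ is the reduced Euler characteristic $e^{\red}=\int c_{\vd}(T^{\red})$.

\subsection{Jacobi forms}
Write $[m]=(y^{m/2}-y^{-m/2})/(y^{1/2}-y^{-1/2})$. In $\BZ[y^{\pm1/2}]((p))[[q]]$ define
\begin{align*}
\K&=p\prod_{k\geq1}\frac{(1-q^k)^2(1-yq^k)(1-y^{-1}q^k)}{\prod_{\pm}(1-y^{\pm1/2}pq^{k-1})(1-y^{\pm1/2}p^{-1}q^{k})},\\
\PP&=\sum_{m\geq1}[m]\,\frac{p^m+(q/p)^m}{1-q^m},\qquad\qquad \G=\PP/\K,\\
\Delta_y&=q\prod_{k\geq1}(1-q^k)^{20}(1-yq^k)^2(1-y^{-1}q^k)^2 .
\end{align*}
The series $\K,\PP,\G$ are units. In terms of the theta function
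\[ \Theta(p)=(p^{1/2}-p^{-1/2})\prod_{k\geq1}\frac{(1-pq^k)(1-p^{-1}q^k)}{(1-q^k)^2} \]
one has
\[ (y^{1/2}-y^{-1/2})\,\K=\frac{\Theta(y)}{\Theta(y^{1/2}p)\Theta(y^{-1/2}p)},\qquad
(y^{1/2}-y^{-1/2})\,\PP=p\frac{d}{dp}\log\frac{\Theta(y^{-1/2}p)}{\Theta(y^{1/2}p)}. \]
At $y=1$ we get $\K=\Theta^{-2}$, the discriminant $\Delta_1=\Delta$, and the quasi-Jacobi form
\[ \G_1:=\G|_{y=1}=-\Theta^2\Big(p\frac{d}{dp}\Big)^2\log\Theta . \]

\subsection{Main results}
\begin{thm}\label{thm:main}
For all $E,\beta,n$ as above,
\[ \overline{\chi}_y^{\,\red}(\Quot(E,v))=\Coeff_{p^{-(a,v)}q^{v^2/2}}\left(\frac{\K\,\G^{1+a^2/2}}{\Delta_y}\right). \]
\end{thm}

In particular the genus does not see the divisibility of $\beta$, and it vanishes if $\beta^2<-2$. For $E=\CO_S^{\oplus N}$ we have $a^2=-2N^2$ and $(a,v)=-Nn$. Setting $y=1$ gives:

\begin{cor}\label{cor:euler}
For all $N\geq1$,
\[ e^{\red}\big(\Quot(\CO_S^{\oplus N},v)\big)=\Coeff_{p^{Nn}q^{h-1}}\left(\frac{\G_1^{\,1-N^2}}{\Theta^2\Delta}\right). \]
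\end{cor}

\begin{example}
Suppose that $\beta$ generates $\mathrm{Pic}(S)$, that $h=2$, and that $n=-1$. With $s=p-2+p^{-1}$ we have
\[ \G_1=1+s^2q+6s^2q^2+\ldots,\qquad \Theta^{-2}=s^{-1}+2q+(3s+6)q^2+\ldots. \]
The corollary gives $3,\,-42,\,36$ for $N=1,2,3$, and $0$ for $N\geq4$.

This can be checked by hand. Every quotient is of the form $\CO_C$, so the Quot scheme is $\p^{N-1}\times\p^2$, and $\vd=3-N$. If $\xi,\zeta$ are the hyperplane classes, the reduced obstruction bundle has total Chern class $(1+\xi-\zeta)^{3N}(1+\xi)^{-N}(1-\zeta)^{-3}$, and $c_1(T^{\red})=N(3\zeta-\xi)$. Integration gives the same numbers. \qed
\end{example}

\subsection{An application: rationality}
Write $\Quot_n=\Quot(\CO_S^{\oplus N},(0,\beta,n))$, and set $\alpha^{[n]}=R\pi_*(\CQ\otimes\alpha)$ for $\alpha\in K(S)$. Given $\alpha_1,\ldots,\alpha_\ell\in K(S)$ and $k_1,\ldots,k_\ell\geq0$, define
\begin{align*}
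Z(p)&=\sum_n p^n\int_{[\Quot_n]^{\red}}c(T^{\red})\prod_i\ch_{k_i}(\alpha_i^{[n]}),\\
Z^K(p)&=\sum_n p^n\,y^{\vd/2}\int_{[\Quot_n]^{\red}}\CX(T^{\red})\prod_i\ch(\wedge^{k_i}\alpha_i^{[n]}).
\end{align*}
The first series is the reduced version of the descendent series of \cite{JOP}. By virtual Riemann--Roch \cite{FG}, the second becomes at $y=0$ the reduced version of the series of \cite{AJLOP}.

\begin{thm}\label{thm:rational}
For $A\gg0$, both $(1-p)^AZ(p)$ and $(1-p)^A(1-y^Np)Z^K(p)$ are Laurent polynomials in $p$.
\end{thm}

\subsection{Strategy of the proof}
A degeneration of $E$ and torus localization reduce the problem to sheaves of rank one, at the cost of extra insertions. In rank one the Quot scheme is a virtual projective bundle over the moduli space of kernels. We show that its integrals agree with those of a virtual projective bundle over a moduli space of pure one-dimensional sheaves. For $E=\CO_S$ this follows from monodromy invariance. On generating series it is a transformation law under $p\mapsto q/p$, and in this form it extends to all sheaves of rank one.

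After this exchange, the contributions of the fixed loci are the residues of a single differential form and can be summed. The result is governed by two universal series. We find one from a functional equation and the other from the Kawai--Yoshioka formula.

\subsection{History}
Kawai and Yoshioka \cite{KY} computed the Hodge polynomials of the relative Hilbert schemes of a linear system of integral curves on a K3 surface; see also \cite{GS}. For $E=\CO_S$ and suitable $\beta$, Theorem~\ref{thm:main} is due to Oprea and Pandharipande \cite{OP} at $y=1$ and to Lim \cite{Lim} for general $y$.

The closest earlier result is due to Oberdieck \cite{O1}. He evaluated the virtual Euler numbers of Quot schemes of \emph{stable} sheaves on K3 surfaces by means of Donaldson--Thomas theory and wall-crossing. He found the series $\G_1^d/(\Theta^2\Delta)$, where $2d=a^2+2$, so the shape of our formula at $y=1$ is his. What is new here is the removal of stability, which allows negative $d$, the refinement by $y$, and Theorem~\ref{thm:rational}. Our proof does not use his result. We do not treat the case $\beta=0$ or quotients of positive rank.

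\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects residue formulas and the consequences of monodromy that we need. Section~\ref{sec:eval} evaluates a class of integrals over moduli spaces of sheaves. Section~\ref{sec:rankone} treats Quot schemes of sheaves of rank one. The two theorems are proven in Section~\ref{sec:higher}.

\subsection{Conventions}
We work over $\BC$. We write $\Lambda=H^*(S,\BC)$ and $o=v(\CO_S)$. Projections along $S$ are denoted by $\pi$, and duals are derived. The universal ideal sheaf on $S^{[m]}\times S$ is $\CI$. We identify a $K$-theory class with its Chern character, which may have complex coefficients. Multiplicative classes are only applied to classes of integer rank. We write $Ve^z$ for the class with Chern character $\ch(V)e^z$, and set
\[ \kappa=\CX(\CO)=y^{-1/2}-y^{1/2}. \]

\section{Residues and monodromy}\label{sec:prelim}

\subsection{Overview}
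We express integrals over virtual projective bundles as residues. We then show that, over a moduli space of sheaves on a K3 surface, such residues depend only on Mukai pairings. Finally we recall the geometry of stable pairs.

\subsection{Virtual projective bundles}
For a class $V$ of rank $r$ on a smooth projective variety $M$, and with $u=e^z$, set
\[ e(V;z)=\sum_kc_k(V)z^{r-k},\qquad R(V;u)=\frac{\CX(Ve^z)}{e(V;z)}. \]
Both are multiplicative in $V$. With $g=\log f$ we have
\begin{equation}\label{eq:R}
R(V;u)=f(z)^r\exp\Big(\sum_{k\geq1}g^{(k)}(z)\ch_k(V)\Big),\qquad f(z)=y^{-1/2}\,\frac{u-y}{u-1}.
\end{equation}
For $k\geq1$, the function $g^{(k)}$ is rational in $u$, has poles only at $1$ and $y$, and vanishes at $0$ and $\infty$. The substitution $u\mapsto y/u$ takes $f$ to $1/f$. Hence
\begin{equation}\label{eq:Rdual}
R(-V;u)=R(V^\vee;y/u).
\end{equation}

Let $V=[V_0\to V_1]$ be a complex of vector bundles in degrees $0,1$. In the bundle $\p(V_0)$ of lines, let $\p(V)$ be the zero scheme of $\CO(-1)\to V_1$. It has a perfect obstruction theory with $T^{\vir}=T_M+V(1)-\CO$, and its virtual class pushes forward to the Euler class of $V_1(1)$. Put $\zeta=c_1(\CO(1))$. For $\Phi\in H^*(M)[[z]]$ the projective bundle formula gives
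\begin{gather}
\int_{[\p(V)]^{\vir}}\Phi(\zeta)=\int_M\Res_{z=0}\frac{\Phi(z)}{e(V;z)}\,dz,\label{eq:push}\\
\int_{[\p(V)]^{\vir}}\CX(T^{\vir})\Phi(\zeta)=\frac1\kappa\int_M\CX(T_M)\Res_{z=0}R(V;e^z)\Phi(z)\,dz.\label{eq:pushX}
\end{gather}
If $\p(V)$ is smooth of the expected dimension, its virtual class and virtual tangent class are the ordinary ones.

\subsection{Monodromy invariance}
Let $M$ be a smooth projective fine moduli space of stable sheaves on $S$. We only need Hilbert schemes of points and the spaces of Section~\ref{sec:pairs}. Let $\BE$ be a universal sheaf or the dual of one, and let $w$ be the Mukai vector of its fibers. We call $(M,\BE)$ a \emph{family of type $w$}. Then $\dim M=w^2+2$.

For any $K$-theory class $\BE$ on a product with $S$ and any $b\in\Lambda$, define $V_b=V_b(\BE)$ by
\[ \ch(V_b)=\pi_*\big(\ch(\BE)\sqrt{\td_S}\cdot b^\vee\big). \]
Thus $V_{v(B)}=\RHom_\pi(B,\BE)$. For a family of type $w$, the rank of $V_b$ is $-(b,w)$. We have
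\begin{equation}\label{eq:serre}
V_b(\BE^\vee)=V_{b^\vee}(\BE)^\vee .
\end{equation}

\begin{lemma}\label{lem:parity}
The integral over $M$ of a polynomial in the $c_k(T_M)$ and in the Chern characters of classes $V_1,\ldots,V_\ell$ does not change if all $V_i$ are replaced by their duals.
\end{lemma}
\begin{proof}
Dualizing multiplies $\ch_k$ by $(-1)^k$. The dimension of $M$ is even and its odd Chern classes vanish.
\end{proof}

We use the following consequence of Markman's work on monodromy \cite{Mar}, in the form given in \cite{O2}.

\begin{thm}[\cite{Mar,O2}]\label{thm:markman}
Let $\dim M>2$ and let $\BE$ be a universal sheaf of type $w$. After multiplying $\ch(\BE)$ by $e^\eta$ for a suitable $\eta\in H^2(M,\BQ)$, the integral of any polynomial in the $c_k(T_M)$ and the $\ch_k(V_{b_i})$ depends only on the polynomial and on the Gram matrix of $w,b_1,\ldots,b_\ell$.
\end{thm}

Fix the ranks of the $V_{b_i}$. Consider an expression $\Phi(z)$ which in each cohomological degree is a polynomial in the $c_k(T_M)$ and $\ch_k(V_{b_i})$, with coefficients Laurent series in $z$. We call $\Phi$ \emph{balanced} if, for a formal class $\eta$ of degree one, replacing every $V_{b_i}$ by $V_{b_i}e^\eta$ amounts to replacing $z$ by $z+\eta$, or else by $z-\eta$.

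\begin{prop}\label{prop:gram}
If $\Phi$ is balanced, then for every family $(M,\BE)$ of type $w$ the number $\int_M\Res_{z=0}\Phi\,dz$ depends only on $\Phi$ and on the Gram matrix of $w,b_1,\ldots,b_\ell$.
\end{prop}
\begin{proof}
The map $b\mapsto b^\vee$ is an isometry. By \eqref{eq:serre} and Lemma~\ref{lem:parity} we may therefore assume that $\BE$ is a universal sheaf. A nilpotent shift of $z$ does not change a residue. So the claim follows from Theorem~\ref{thm:markman} if $\dim M>2$. It is clear if $M$ is a point.

Let $\dim M=2$. Write $V_i=V_{b_i}$, with rank $r_i$. By \cite{Muk}, $M$ is a K3 surface and $b\mapsto v(V_b)$ is an isometry. Hence
\begin{equation}\label{eq:dimtwo}
\int_M \big(c_1(V_i)c_1(V_j)-r_i\ch_2(V_j)-r_j\ch_2(V_i)\big)=(b_i,b_j)+2r_ir_j .
\end{equation}
Our number has the form
\[ \lambda+\sum_{i,j}\lambda_{ij}\int_Mc_1(V_i)c_1(V_j)+\sum_i\lambda_i\int_M\ch_2(V_i),\qquad \lambda_{ij}=\lambda_{ji}, \]
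with coefficients determined by $\Phi$. Formal invariance under $V_i\mapsto V_ie^\eta$ forces $\lambda_i=-2\sum_j\lambda_{ij}r_j$. Now apply \eqref{eq:dimtwo}.
\end{proof}

\subsection{Stable pairs}\label{sec:pairs}
\begin{lemma}
For every $h\geq0$ there is a K3 surface $S'$ with divisor classes $\beta',D$ such that $\beta'$ is effective, $\beta'^2=2h-2$, $\beta'\cdot D=1$, and all curves in $|\beta'|$ are integral.
\end{lemma}
\begin{proof}
For $h=0,1$ take the section and the fiber of an elliptic K3 surface of Picard rank two. For $h\geq2$ take Picard lattice $\left(\begin{smallmatrix}2h-2&1\\1&-2k\end{smallmatrix}\right)$ with basis $\beta',D$, see \cite[Ch.~14]{Huy}. Using reflections and a sign we may assume that $\beta'$ is nef. Every $C\notin\BZ\beta'$ satisfies
\[ (C\cdot\beta')^2-(2h-2)C^2\geq4k(h-1)+1. \]
A component $C$ of a member of $|\beta'|$ has $0\leq C\cdot\beta'\leq2h-2$ and $C^2\geq-2$. For $k\gg0$ it follows that $C=\beta'$.
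\end{proof}

Let $L$ be the line bundle of class $\beta'$, so that $|L|=\p^h$. Let $M_h$ be the moduli space of pure sheaves on $S'$ with Mukai vector $(0,\beta',1)$. All of these are stable, and $M_h$ is fine of dimension $2h$. With $\BF$ a universal sheaf, set
\[ \BF_n=\BF\otimes\CO((n-1)D),\qquad U_n=R\pi_*\BF_n,\qquad P_{h,n}=\p(U_n). \]
Then $(M_h,\BF_n)$ is a family of type $(0,\beta',n)$, and $P_{h,n}$ is the moduli space of stable pairs. We recall its description from \cite[App.~B, C]{PT} and \cite[App.~A]{KT}. Put $m=n+h-1$.
\begin{enumerate}
\item[(i)] $P_{h,n}$ is empty if $m<0$. Otherwise it is smooth of dimension $m+h=2h+n-1$.
\item[(ii)] For $m\geq0$ it is the zero scheme in $S'^{[m]}\times|L|$ of the tautological section of $L^{[m]}\boxtimes\CO_{|L|}(1)$.
\item[(iii)] The universal complex $[\CO\to\BF_n(1)]$ is the restriction of $\CI^\vee\otimes L^{-1}\boxtimes\CO_{|L|}(-1)$.
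\end{enumerate}

\begin{thm}[\cite{KY}, see also \cite{GS}]\label{thm:KY}
\[ \sum_{h\geq0}\sum_{n\in\BZ}p^nq^{h-1}\int_{P_{h,n}}\CX(T_{P_{h,n}})=\frac{\K}{\Delta_y}. \]
\end{thm}

Given $(S,\beta)$ with $h\geq0$, Witt's theorem provides an isometry $H^2(S,\BC)\to H^2(S',\BC)$ sending $\beta$ to $\beta'$. We fix one, extend it by the identity on $H^0$ and $H^4$, and use it to view classes on $S$ as classes on $S'$.

\section{Integrals over moduli spaces of sheaves}\label{sec:eval}

\subsection{Overview}
Let $\Bbbk$ be a field containing $\BC(y^{1/2})$. Let $\psi\in\Bbbk[[x]]$ be a unit and $\Psi$ its multiplicative class. For a family $(M,\BE)$ of type $w$, and $a,b\in\Lambda$ with $(a,w),(b,w)\in\BZ$ and $a^2\in2\BZ$, define
\[ \langle w;a,b\rangle_\psi=\frac1\kappa\int_M\CX(T_M)\Res_{z=0}R(V_a;e^z)\,\Psi(V_be^z)\,dz. \]
By Proposition~\ref{prop:gram} the bracket depends only on $\psi$ and the Gram matrix of $w,a,b$. We define it to be zero if $w^2<-2$. In this section we prove:

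\begin{thm}\label{thm:bracket}
There is a series $\Xi\in\Bbbk((p))[[q]]$, depending only on $\psi$, $(b,w)$, $(a,b)$ and $b^2$, such that
\[ \langle w;a,b\rangle_\psi=\Coeff_{p^{-(a,w)}q^{w^2/2}}\left(\frac{\K\,\G^{1+a^2/2}\,\Xi}{\Delta_y}\right). \]
For $b=0$ we have $\Xi=1$.
\end{thm}

Step 2 of the proof is a geometric form of the regularity equations for instanton sums, compare \cite{Nek}.

\subsection{Proof of Theorem~\ref{thm:bracket}}
\noindent\textbf{Step 1: Multiplicativity.}
Let $w^2=2k-2$. We may compute on $(S^{[k]},\CI)$ with classes of rank zero,
\[ a=(0,\ell,j),\qquad b=(0,\ell',j'), \]
since these realize all Gram matrices. Here $j=-(a,w)$ and $a^2=\ell^2$ do not depend on $k$, and likewise for the pairings with $b$. The class $j-V_a$ is the tautological class of a class of rank zero on $S$, and so is $j'-V_b$.

By \cite[Thm.~4.2]{EGL}, whose proof applies equally to two tautological classes, the logarithm of a generating series of integrals of multiplicative classes over the $S^{[k]}$ is a universal linear function of the Chern numbers on $S$. Therefore
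\begin{equation}\label{eq:EGL}
\sum_{k\geq0}q^k\int_{S^{[k]}}\CX(T)\,R(V_a;u)\,\Psi(V_be^z)=C\cdot\rho^{\,j}\cdot B^{a^2/2}\cdot\Xi
\end{equation}
in $\Bbbk((z))[[q]]$. The series $C,\rho,B$ are independent of $a,b,\psi$, and $\Xi$ has the dependence stated in the theorem. To pass from algebraic to arbitrary $\ell,\ell'$, note that both sides are coefficientwise polynomial in $(\ell,\ell')$. Integral pairs spanning a negative definite lattice are Zariski dense, and each becomes algebraic on a deformation of $S$.

Taking $a=b=0$ gives $C=q/\Delta_y$ by \cite{GSo}. Next let $W$ be the derived restriction of $\CI$ to $S^{[k]}\times\{x\}$ for a point $x\in S$. This is $V_a$ for $a=(0,0,1)$, so
\begin{equation}\label{eq:rho}
\sum_kq^k\int_{S^{[k]}}\CX(T)\,R(\pm W;u)=C\rho^{\pm1}.
\end{equation}
By \eqref{eq:R} we have $\rho\equiv f$ modulo $q$. Moreover, the $q$-coefficients of $\log(\rho/f)$ are rational functions of $u$ which have poles only at $1,y$ and vanish at $0,\infty$. From \eqref{eq:Rdual}, Lemma~\ref{lem:parity} and \eqref{eq:rho} we get
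\begin{equation}\label{eq:sym}
\rho(u)\rho(y/u)=1 .
\end{equation}

\medskip\noindent\textbf{Step 2: A functional equation.}
Call a series \emph{regular} if it lies in $\Bbbk[[u-1,q]]$. We claim that
\[ s(u)=q\rho(u)+\rho(yu)\qquad\text{and}\qquad \nu(u)=\rho(u)\rho(yu) \]
are regular.

The nested Hilbert scheme $S^{[k,k+1]}$ is smooth of dimension $2k+2$ \cite{Ch}. Its fiber $X$ over a general point $x\in S$ is smooth of dimension $2k$, and parametrizes ideals $I'\subset I$ with $I/I'\cong\CO_x$. Let $\mathcal L$ be the line bundle with fiber $I/I'$. Such a pair is given by a line in $\Hom(I,\CO_x)$, and also by a line in $\Ext^1(\CO_x,I')$. Hence, see \cite[Sec.~2]{Neg},
\begin{itemize}
\item $X=\p(W^\vee)$ over $S^{[k]}$, with $\mathcal L=\CO(1)$;
\item $X=\p(W[-1])$ over $S^{[k+1]}$, with $\mathcal L=\CO(-1)$.
\end{itemize}
Both have expected dimension $2k$. Compute $\int_X\CX(T_X)\ch(\mathcal L^i)$ in the two ways by \eqref{eq:pushX} and sum over $k$. Since $1/f$ is regular, $S^{[0]}$ contributes nothing on the second side. With Lemma~\ref{lem:parity}, \eqref{eq:rho} and \eqref{eq:sym} we find, for all $i\in\BZ$,
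\[ q\Res_{u=1}u^i\rho(u)\frac{du}{u}=\Res_{u=1}u^{-i}\rho(y/u)\frac{du}{u}=-\Res_{u=1}u^i\rho(yu)\frac{du}{u}. \]
So $s$ is regular.

Modulo $q$, the series $s$ has a simple zero at $u=1$. By Weierstrass preparation it is a regular unit times $u-c$, for some $c\in1+q\Bbbk[[q]]$. Equation \eqref{eq:sym} gives $s(1/u)=s(u)/\nu(u)$. Thus $\nu$ is a regular unit times $(u-c)/(u-c^{-1})$. Writing $\nu_0=\nu|_{q=0}$, we obtain
\[ \Res_{u=1}\log(\nu/\nu_0)\frac{du}{u}=-2\log c . \]
The left side is also the sum of the residues of $\log(\rho/f)\,du/u$ at $1$ and $y$. This form has no other poles, so the sum is zero. Hence $c=1$ and $\nu$ is regular.

\medskip\noindent\textbf{Step 3: Residues of the powers of $\rho$.}
Let $r_m$ and $r'_m$ be the residues of $\rho^m\,du/u$ at $u=1$ and $u=y$. For $m\geq1$, the power sum $(q\rho(u))^m+\rho(yu)^m$ is a polynomial in $s$ and $q\nu$, hence regular. This gives $q^mr_m+r'_m=0$. Since $\rho(0)=y^{1/2}$ and $\rho(\infty)=y^{-1/2}$, the residue theorem gives $r_m+r'_m=\kappa[m]$. Finally $r_{-m}=-r'_m$ by \eqref{eq:sym}. We conclude that
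\begin{equation}\label{eq:rm}
r_m=\frac{\kappa[m]}{1-q^m},\qquad r_0=0,\qquad r_{-m}=\frac{\kappa[m]q^m}{1-q^m}.
\end{equation}

\medskip\noindent\textbf{Step 4: Change of variables.}
Modulo $q$, the series $1/\rho$ has a simple zero at $z=0$. The substitution $p=1/\rho$ is therefore an isomorphism $\Bbbk((p))[[q]]\cong\Bbbk((z))[[q]]$. It preserves residues, because exact forms have residue zero and $dp/p$ has residue one in both coordinates. So \eqref{eq:rm} says that
\[ \frac{dz}{\kappa}=\PP\,\frac{dp}{p}. \]
Taking residues in \eqref{eq:EGL} yields
\[ \langle w;a,b\rangle_\psi=\Coeff_{p^jq^{k-1}}\left(\frac{\PP\,B^{a^2/2}\,\Xi}{\Delta_y}\right). \]
To find $B$, take the family $(M_h,\BF_n)$ with $a=o$ and $b=0$. By \eqref{eq:pushX} the bracket is $\int_{P_{h,n}}\CX(T)$. As $o^2=-2$, and $h\geq0$ and $n\in\BZ$ are arbitrary, Theorem~\ref{thm:KY} gives $\PP B^{-1}=\K$. Hence $B=\G$. \qed

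\section{Quot schemes: Rank one}\label{sec:rankone}

\subsection{Overview}
We recall the reduced class and describe it when $E$ has rank one. We then move integrals from the moduli space of kernels to $M_h$, first for $E=\CO_S$ and then for all $E$ of rank one.

\subsection{The reduced class}\label{sec:reduced}
Let $E$ be torsion-free of any rank, and let $0\to K\to E\to Q\to0$ be exact with $Q\neq0$ torsion. By Serre duality $\Ext^2(K,Q)=\Ext^2(E,Q)=0$. So $\RHom_\pi(\mathcal K,\CQ)$ defines a perfect obstruction theory, and the cosection
\[ \sigma:\Ext^1(K,Q)\to\Ext^2(Q,Q)\xrightarrow{\ \mathrm{tr}\ }H^2(\CO_S)=\BC \]
is surjective. This includes the case that $Q$ has dimension zero.

By \cite{STV}, $\sigma$ is induced by the determinant map from the derived Quot scheme to the derived Picard scheme. The fiber over the classical Picard scheme is quasi-smooth and defines the reduced obstruction theory, whose obstruction sheaf is $\ker\sigma$. The construction is equivariant for automorphisms of $E$ and applies to flat families of torsion-free sheaves $E$. In particular, reduced invariants are constant in such families.

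Now let $E$ have rank one. Let $M'$ be the moduli space of torsion-free sheaves with Mukai vector $a-v$, with universal sheaf $\BK$. It is the Hilbert scheme $S^{[m]}$ with $2m-2=(a-v)^2$, and is empty if $m<0$.

\begin{lemma}\label{lem:rankone}
Let $V=\RHom_\pi(\BK,E)$. Then $\Quot(E,v)=\p(V)$, the reduced class equals $[\p(V)]^{\vir}$, and
\[ \CQ=E-\BK(-1),\qquad T^{\red}=T_{M'}+V(1)-\CO . \]
\end{lemma}
\begin{proof}
For $K\in M'$ we have $\Ext^2(K,E)=\Hom(E,K)^\vee=0$, because $\beta$ is non-zero and effective. So $V$ is a two-term complex, and $\p(V)$ represents families of non-zero maps $K\to E$ up to scale. Such maps are injective on fibers, hence have flat cokernel. This identifies $\p(V)$ with the Quot scheme.

The formula for $T^{\red}$ follows from $\RHom_\pi(\BK,\BK)=2\CO-T_{M'}$. On a projective scheme the virtual class depends only on the $K$-theory class of the obstruction theory \cite{Sie}. So the two virtual classes agree.
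\end{proof}

\subsection{The structure sheaf}
Let $\Phi(\CQ,T)$ denote a polynomial in the Chern characters of a class $T$ and of the classes $V_b(\CQ)$, $b\in\Lambda$. Working degree by degree, we also allow power series.

\begin{prop}\label{prop:O}
If $h\geq0$, then
\[ \int_{[\Quot(\CO_S,v)]^{\red}}\Phi(\CQ,T^{\red})=\int_{M_h}\Res_{z=0}\frac{\Phi(\BF_ne^z,\ T_{M_h}+U_ne^z-\CO)}{e(U_n;z)}\,dz . \]
If $h<0$, the left side vanishes.
\end{prop}
\begin{proof}
Here $m=n+h-1$. If $m<0$, the Quot scheme is empty. For $h\geq0$ so is $P_{h,n}$, and the right side vanishes by \eqref{eq:push}.

Let $m\geq0$ and let $L$ be the line bundle of class $\beta$, so that $\BK=\CI\otimes L^{-1}$. By Lemma~\ref{lem:rankone} and \eqref{eq:push} the left side is
\[ \int_{S^{[m]}}\Res_{z=0}\frac{\Phi(\CO-\BK e^{-z},\ T_{S^{[m]}}+Ve^z-\CO)}{e(V;z)}\,dz,\qquad V=V_o(\BK)^\vee . \]
The integrand is balanced. The class $\CI^\vee\otimes L^{-1}=(\CI\otimes L)^\vee$ is a family of the same type as $\BK$. By Proposition~\ref{prop:gram} we may use it in place of $\BK$. Then $V$ becomes
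\[ R\pi_*(\CI\otimes L)=(h+1)\CO-L^{[m]},\qquad\text{so that}\qquad \frac1{e(V;z)}=\frac{e(L^{[m]};z)}{z^{h+1}}. \]
Since $L^{[m]}$ is a vector bundle, the numerator is a polynomial in $z$. If $h<0$ there is no pole and the residue vanishes.

If $h\geq0$, Proposition~\ref{prop:gram} also lets us replace $(S,\beta)$ by $(S',\beta')$. The residue is then an integral over $S'^{[m]}\times|L|$ against the Euler class of $L^{[m]}\boxtimes\CO(1)$. By (i)--(iii) of Section~\ref{sec:pairs} it equals
\[ \int_{P_{h,n}}\Phi(\BF_n(1),T_{P_{h,n}}). \]
Apply \eqref{eq:push} to $P_{h,n}=\p(U_n)$.
\end{proof}

\subsection{The elliptic transformation law}
\begin{prop}\label{prop:rankone}
Let $E$ have rank one, and let $b\in\Lambda$ satisfy $(a,b),(b,v)\in\BZ$. Then
\[ \int_{[\Quot(E,v)]^{\red}}\CX(T^{\red})\,\Psi(V_b(\CQ))=\langle v;a,b\rangle_\psi . \]
\end{prop}
\begin{proof}
In Lemma~\ref{lem:rankone} we have $V=V_{a^\vee}(\BK^\vee)$, and by \eqref{eq:serre}
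\[ V_b(\CQ)=-(a,b)\CO-\big(V_{b^\vee}(\BK^\vee)(1)\big)^\vee . \]
Put $\psi'(x)=1/\psi(-x)$. By \eqref{eq:pushX}, applied with the family $\BK^\vee$, the left side equals
\begin{equation}\label{eq:kernelside}
\psi(0)^{-(a,b)}\,\langle a-v;a,b\rangle_{\psi'} .
\end{equation}

Keep $\psi$ and the numbers $(a,b)$, $(b,v)$, $b^2$ fixed. Let the remaining pairings
\[ a^2=2d-2,\qquad (a,v)=-j,\qquad v^2=2k \]
vary. By Theorem~\ref{thm:bracket} there are $F,F'\in q^{-1}\Bbbk((p))[[q]]$, independent of $d,j,k$, such that $\langle v;a,b\rangle_\psi$ and \eqref{eq:kernelside} are the left and the right side of
\begin{equation}\label{eq:elliptic}
\Coeff_{p^jq^k}(\G^dF)=\Coeff_{p^{2-2d-j}q^{d-1+j+k}}(\G^dF').
\end{equation}
We have to prove this equality for $d\geq0$.

For $d=0$ it holds for all $j,k\in\BZ$ by Proposition~\ref{prop:O}. Indeed, every even integer is the square of a non-zero effective class, for example on an elliptic K3 surface with a section and a reducible fiber. Since $o$ and $v$ are linearly independent, a class $b\in\Lambda$ with the prescribed pairings exists.

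Consider the ring
\[ \mathcal A=\Bbbk[[p,q/p]][q^{-1}]\subset\Bbbk((p))((q)), \]
and its involution $\iota$ which exchanges $p$ and $q/p$. By the case $d=0$, the series $F$ and $F'$ involve only monomials $p^jq^k$ with $k\geq-1$ and $j+k\geq0$. So they lie in $\mathcal A$, and $\iota F'=(q/p^2)F$.

By their definitions, $\PP$ and $\K/p$ are $\iota$-invariant elements of $\mathcal A$, and $\K$ is a unit. Hence $\G\in\mathcal A$ and $\iota\G=(p^2/q)\G$. It follows that
\[ \iota(\G^dF')=(q/p^2)^{1-d}\,\G^dF . \]
Comparing coefficients gives \eqref{eq:elliptic}.
\end{proof}

\section{Quot schemes: Higher rank}\label{sec:higher}

\subsection{Overview}
We apply torus localization to a direct sum of sheaves of rank one. Most fixed loci do not contribute because they carry a second cosection; this argument is used in \cite{MPT,O1}. The remaining ones are handled by Section~\ref{sec:rankone}.

\subsection{Localization}
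Let $E=E_1\oplus\cdots\oplus E_N$ with $E_i$ torsion-free of rank one, and put $a_i=v(E_i)$. Let $(\BC^*)^N$ scale the summands with weights $t_1,\ldots,t_N$. Each $X_i=\Quot(E_i,v)$ is an open and closed part of the fixed locus. Let $\CQ_i$ be its universal quotient. Then
\[ \CQ|_{X_i}=\CQ_ie^{t_i},\qquad T^{\red}|_{X_i}=T^{\red}_{X_i}+\sum_{j\neq i}V_{a_j}(\CQ_i)e^{t_i-t_j}. \]

\begin{lemma}\label{lem:loc}
For every equivariant class $\gamma$,
\[ \int_{[\Quot(E,v)]^{\red}}\gamma=\sum_{i=1}^N\int_{[X_i]^{\red}}\frac{\gamma|_{X_i}}{\prod_{j\neq i}e(V_{a_j}(\CQ_i);t_i-t_j)}. \]
\end{lemma}
\begin{proof}
The fixed locus is the disjoint union of the products $\prod_i\Quot(E_i,v_i)$ with $\sum v_i=v$. On such a product the fixed part of the reduced obstruction sheaf is the kernel of $\sum_i\sigma_i$, where $\sigma_i$ is the cosection of the $i$-th factor. If $v_i$ and $v_j$ are non-zero for some $i\neq j$, then $\sigma_i$ is still surjective on this kernel. The virtual class then vanishes by \cite{KL}. The other products are the $X_i$ with their reduced obstruction theories. The claim is now the localization formula of \cite{GP}.
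\end{proof}

\begin{lemma}\label{lem:sum}
Let $V_1,\ldots,V_N$ be classes of integer rank on $M$, and let $H\in H^*(M)[[z,t_1,\ldots,t_N]]$. Then
\[ \sum_{i=1}^N\Res_{z=t_i}\frac{H(z,t)\,dz}{\prod_je(V_j;z-t_j)} \]
is a power series in $t$ with constant term $\Res_{z=0}H(z,0)\,dz/e(\sum_jV_j;z)$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $H$ is a polynomial. The sum is then the coefficient of $z^{-1}$ in the expansion at $z=\infty$. This coefficient is a polynomial in $t$, in which we may set $t=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $N$ be the rank of $E$. Both sides are unchanged if we tensor $E$ and its quotients by a line bundle. So we may assume that $E$ is globally generated. Then $N-1$ general sections are independent away from finitely many points, and give an exact sequence
\[ 0\to\CO_S^{\oplus(N-1)}\to E\to E_1\to0 . \]
The torsion of $E_1$ has dimension zero. It vanishes because $E$ is torsion-free and $\CO_S^{\oplus(N-1)}$ is reflexive. Scaling the extension class deforms $E$ to the direct sum. We may therefore assume that $E=\bigoplus_iE_i$ with $E_2=\cdots=E_N=\CO_S$.

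By Lemma~\ref{lem:loc}, the equivariant genus is the sum over $i$ of
\begin{equation}\label{eq:contrib}
\int_{[X_i]^{\red}}\CX(T^{\red}_{X_i})\prod_{j\neq i}R\big(V_{a_j}(\CQ_i);e^{t_i-t_j}\big).
\end{equation}
For $i\geq2$ apply Proposition~\ref{prop:O}. For $i=1$ apply Proposition~\ref{prop:rankone} with
\[ b=o,\qquad \psi(x)=\prod_{j\geq2}f(x+t_1-t_j), \]
over the fraction field of $\BC(y^{1/2})[[t]]$. If $h<0$ all terms vanish, as claimed.

If $h\geq0$, compute the bracket on $(M_h,\BF_n)$. For every $i$, the term \eqref{eq:contrib} then equals
\[ \frac1\kappa\int_{M_h}\CX(T_{M_h})\Res_{z=t_i}\prod_{j=1}^NR\big(V_{a_j}(\BF_n);e^{z-t_j}\big)\,dz . \]
Sum over $i$ and set $t=0$ using Lemma~\ref{lem:sum}. Since $\sum_ja_j=a$, we obtain
\[ \overline{\chi}_y^{\,\red}(\Quot(E,v))=\frac1\kappa\int_{M_h}\CX(T_{M_h})\Res_{z=0}R(V_a(\BF_n);e^z)\,dz=\langle v;a,0\rangle_1 . \]
Theorem~\ref{thm:bracket} evaluates the right side. \qed

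\subsection{Proof of Theorem~\ref{thm:rational}}
Apply Lemma~\ref{lem:loc} and Proposition~\ref{prop:O} to $E=\CO_S^{\oplus N}$. All integrals vanish if $h<0$ or $n<1-h$. For $h\geq0$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:desc}
\int_{[\Quot_n]^{\red}}\Phi(\CQ,T^{\red})=\int_{M_h}\Res_{z=0}\frac{\Phi(\BF_ne^z,\ T_{M_h}+NU_ne^z-\CO)}{e(U_n;z)^N}\,dz .
\end{equation}
It remains to study the right side for large $n$. The space $M_h$ does not depend on $n$, and $\ch(\BF_n)$ is a polynomial in $n$. For $n\geq h$, a pure sheaf $F$ of rank one on $C\in|\beta'|$ with $\chi(F)=n$ has $H^1(F)=\Hom(F,\omega_C)^\vee=0$. So $U_n$ is a vector bundle.

For $Z(p)$, the integrand in \eqref{eq:desc} is
\[ \left(\frac{e(U_n;z+1)}{e(U_n;z)}\right)^N \]
times a polynomial in $z$ and $n$ with coefficients in $H^*(M_h)$. For $n\geq h$ its only finite pole is $z=0$. The residue is thus the coefficient of $z^{-1}$ at infinity. Each coefficient of the expansion at infinity is a polynomial in the $\ch_k(U_n)$ and $n$, hence in $n$. So the coefficient of $p^n$ in $Z(p)$ is a polynomial in $n$ for $n\geq h$.

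For $Z^K(p)$, put $k=\sum_ik_i$ and recall that $\vd=Nn+2h-1$. The differential form in \eqref{eq:desc} is
\[ y^{Nn/2}\,R(U_n;u)^N\,u^k\,\frac{du}{u} \]
times a class on $M_h$ which is polynomial in $n$ and independent of $u$. For $n\geq h$ it has poles only at $u=0,1,\infty$. By \eqref{eq:R}, the coefficients of the expansion of $y^{Nn/2}R(U_n;u)^N$ at infinity are polynomials in $n$, and its value at $u=0$ is $y^{Nn}$. The residue at $0$ vanishes if $k>0$. If $k=0$, the remaining class is independent of $n$.

By the residue theorem, the coefficient of $p^n$ in $Z^K(p)$ for $n\geq h$ is a polynomial in $n$ plus a fixed multiple of $y^{Nn}$. Both claims follow. \qed

\end{document}
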